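\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathscr{P}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ord}{ord}

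\begin{document}

\title[Log Calabi-Yau spaces via monomials]{Moduli of Toric Log Calabi-Yau
Spaces via Local Systems of Monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction.}

This paper gives a short proof of the classification theorem on which the
mirror construction of Gross and Siebert rests, \cite[Theorem~5.4]{GS}. A
toric log Calabi-Yau space is a union of toric varieties, with the kind of log
structure it would inherit as the central fibre of a degeneration. Its
discrete invariant is the dual intersection complex $(B,\P)$, an affine
manifold with singularities cut into lattice polytopes. The theorem says that
if $(B,\P)$ is positive and simple, then the positive toric log Calabi-Yau
spaces with this invariant are classified, up to isomorphism preserving $B$,
by
\[
H^1\big(\W,i_*(\Lambda\otimes k^\times)\big).
\]
Here $i:B_0\to B$ is the inclusion of the regular part, $\Lambda$ is the local
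system of integral tangent vectors, and $\W$ is the cover by barycentric
stars. We keep the original generality. The dimension and the algebraically
closed field $k$ are arbitrary, cells and components may meet themselves, and
the simplices in the definition of simplicity need not be unimodular.

The idea is to read the cohomology class directly off the log space $X$. On
each component of $X$ there is the group of monomials with non-zero
coefficients. At each zero-dimensional stratum, the log structure identifies
these groups for all branches through the point. The result is an extension of
local systems on $B_0$,
\[
1\lra k^\times\lra E(X)\lra\check\Lambda\lra 0,
\]
defined without any choices. The group above classifies the extensions that
split over each member of $\W$, and we show that $X\mapsto E(X)$ is a
bijection onto these.

The mechanism is visible for surfaces. Let $\omega$ be an edge containing a
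singular point of $B$, with vertices $v,w$ and adjacent polygons
$\sigma,\sigma'$. The components $X_v$ and $X_w$ meet in $X_\omega\cong\PP^1$.
Along this curve the log structure has an equation $uu'=f\,t^\ell$, where $u$
and $u'$ are monomials on the two components. Fix $u$. There is exactly one
$u'$ for which $f$ has value $1$ at the end of $X_\omega$ belonging to
$\sigma$, and $1/u'$ is the parallel transport of $u$ through $\sigma$. The
other end gives the transport through $\sigma'$. The ratio of the two
transports is a coordinate $\mu$ on $X_\omega$. With the first choice of $u'$,
the function $f$ equals $1$ at $\mu=0$ and is asymptotic to $\mu$ at infinity,
and positivity forbids other poles. Hence $f=1+\mu$, and the monodromy of
$E(X)$ determines the log structure.

The proof in \cite{GS}, the only one we know of, goes another way. It presents
$X$ by open gluing data, computes a sheaf of log structures inside an Ext
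sheaf, determines how that sheaf changes from chart to chart, and then
modifies the gluing data until they become a cocycle. Corti and Ruddat
\cite{CR} have since given an intrinsic and more general construction of the
sheaf of log structures on a fixed space; see also \cite{SS}. Our argument
needs neither gluing data nor this sheaf, and it quotes only definitions from
\cite{GS}. It does reuse several ideas from there: the \'etale cover by toric
boundaries, the functions $f$ and their multiplicative relation, and the two
uses of simplicity in Steps~1 and~2 of the proof of \cite[Theorem~5.2]{GS}.

Extensions like $E(X)$ also have a history. They are the analogues, over a
field without valuation, of the $K$-affine structures of Kontsevich and
Soibelman, and our splitting condition is the analogue of their fixed point
property \cite[\S7.1]{KS}. In \cite{GHS} and \cite{Ar} such extensions are
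built from given gluing data. Our contribution is to define the extension from
the log space itself and to base the whole classification on it.

Section~1 recalls the affine geometry and extracts what we need from
simplicity. Section~2 builds an algebraic space from an extension. Section~3
shows that a log Calabi-Yau space is determined in codimension one. Section~4
defines $E(X)$ and proves the theorem. The appendix contains a short M\"obius
inversion, using Solomon's idempotents \cite{So}, which takes the place of the
acyclicity theorems in the appendix of \cite{GS}.

\begin{remark}
The sheaf $i_*(\Lambda\otimes k^\times)$ is written $i_*\Lambda\otimes\Gm$ in
\cite{GS}. Its sections are the monodromy invariant elements of
$\Lambda\otimes k^\times$, which is how the symbol is used in Step~3 of the
proof of \cite[Theorem~5.2]{GS}. Log structures, stalks and germs are taken in
the \'etale topology unless we say otherwise. We use basic toric geometry
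\cite{Oda} freely.
\qed
\end{remark}

\section{Affine manifolds}

\subsection{Polyhedral decompositions}\label{sec:pd}

Throughout, $B$ is a compact integral affine manifold with singularities and
$\P$ is a toric polyhedral decomposition, given by polytopes and fan
structures as in \cite[Construction~1.26]{GS}. Dual intersection complexes are
of this kind. We recall what this means.

The closed manifold $B$ is glued from finitely many lattice polytopes, the
cells. A cell maps to $B$ injectively on its interior, but some of its faces
may be identified. An \emph{arrow} $\eta\to\tau$ is a face of the polytope
$\tau$ lying over the cell $\eta$. \emph{The notation $\eta\subseteq\tau$
always includes the choice of an arrow}, and the faces of a cell and the cells
containing it are always counted as arrows. For example, every edge has two
vertices, even if they are the same point of $B$. We write $v,w$ for vertices,
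$\omega$ for edges, $\rho$ for cells of codimension one and $\sigma$ for
maximal cells. If $\omega$ is oriented from $v$ to $w$, we write $\omega=vw$
and let $d_\omega$ be its primitive tangent vector in this direction.

Let $W_\tau$ be the open star of the barycenter of $\tau$ in the barycentric
subdivision. Put $\W=\{W_\tau\}$ and $B_0=\bigcup_vW_v\cup\bigcup_\sigma
W_\sigma$. The affine structure on $W_\sigma$ comes from the polytope
$\sigma$. On $W_v$ it comes from a complete fan $\Sigma_v$, whose cones are
the tangent wedges of the cells containing $v$. Let $\Lambda$ and
$\check\Lambda$ be the local systems of integral vectors and covectors on
$B_0$, and let $i:B_0\to B$ be the inclusion. The affine structure may extend
beyond $B_0$, but this does not change $i_*(\Lambda\otimes k^\times)$, because
$B\setminus B_0$ has codimension two.

That $\P$ is toric means that near the interior of each cell $\tau$ there is
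an integral affine submersion with $\tau$ as a fibre. So the covectors
annihilating $\tau$ form a constant subsystem $\tau^\perp$ of $\check\Lambda$
on $W_\tau\cap B_0$, and the cells containing $\tau$ define a complete fan
$\Sigma_\tau$ in its dual. It is a quotient fan of $\Sigma_v$ for each
$v\in\tau$.

The sets $W_v$ and $W_\sigma$ are contractible, two of the same kind are
disjoint, and the components of $W_v\cap W_\sigma$ correspond to the arrows
$v\to\sigma$. A local system $E$ on $B_0$ therefore consists of groups $E_v$
and $E_\sigma$ with an isomorphism $E_\sigma\cong E_v$ for every $v\in\sigma$.
In the same way, a homomorphism $E\to k^\times$ over $W_\tau\cap B_0$ is a
compatible family of homomorphisms on the $E_v$ with $v\in\tau$ and the
$E_\sigma$ with $\sigma\supseteq\tau$. For $\omega=vw\subseteq\sigma$ we write
\[
\psi_\sigma:E_v\lra E_w
\]
for parallel transport through $\sigma$.

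\subsection{Positivity and simplicity}

For $E=\check\Lambda$ the maps $\psi_\sigma$ agree on $\omega^\perp$ and
preserve the pairing with $d_\omega$. Hence
\begin{equation}\label{eq:n}
\psi_{\sigma'}(\lambda)=\psi_\sigma(\lambda)+
\langle\lambda,d_\omega\rangle\,n_\omega^{\sigma\sigma'}
\end{equation}
for some $n_\omega^{\sigma\sigma'}\in\omega^\perp$. This covector does not
depend on the orientation of $\omega$, and
$n_\omega^{\sigma\sigma''}=n_\omega^{\sigma\sigma'}+n_\omega^{\sigma'\sigma''}$.
It lies in $\tau^\perp$ if $\omega\subseteq\tau\subseteq\sigma,\sigma'$. In
particular, if $\sigma$ and $\sigma'$ are the two sides of
$\rho\supseteq\omega$, then
$n_\omega^{\sigma\sigma'}=\kappa_{\omega\rho}\check d_\rho$ with
$\kappa_{\omega\rho}\in\ZZ$, where $\check d_\rho$ is the generator of
$\rho^\perp$ that is positive on $\sigma$.

Given a cell $\tau$, choose a base vertex $v_0\in\tau$ and a base cell
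$\sigma_0\supseteq\tau$. For $v\in\tau\subseteq\rho$ let
$m^\rho_v=\sum\kappa_{\omega\rho}d_\omega$, summed along an edge path in
$\tau$ from $v_0$ to $v$. The path is irrelevant, since by \eqref{eq:n} the
transports from $v_0$ to $v$ through the two sides of $\rho$ differ by
$\lambda\mapsto\langle\lambda,m_v^\rho\rangle\check d_\rho$. For
$\omega\subseteq\tau\subseteq\rho$ put
\[
\check\Delta_\omega(\tau)=\conv\{n_\omega^{\sigma_0\sigma}\mid
\sigma\supseteq\tau\},\qquad
\Delta_\rho(\tau)=\conv\{m_v^\rho\mid v\in\tau\}.
\]

\begin{definition}[{\cite[Definitions~1.54 and~1.60]{GS}}]\label{def:simple}
$(B,\P)$ is \emph{positive} if all $\kappa_{\omega\rho}\ge0$. A positive
$(B,\P)$ is \emph{simple} if every $\tau$ with $0<\dim\tau<\dim B$ admits
disjoint sets $\Omega_1,\dots,\Omega_p$ of edges $\omega\subseteq\tau$ and
disjoint sets $R_1,\dots,R_p$ of cells $\rho\supseteq\tau$ such that:
\begin{enumerate}
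\item[(a)] $\kappa_{\omega\rho}=0$ outside $\bigcup_i\Omega_i\times R_i$.
\item[(b)] The $\check\Delta_\omega(\tau)$ with $\omega\in\Omega_i$ are
translates of one polytope $\check\Delta_i$, and the $\Delta_\rho(\tau)$ with
$\rho\in R_i$ are translates of one polytope $\Delta_i$.
\item[(c)] Both $\conv\bigcup_i\check\Delta_i\times\{e_i\}$ and
$\conv\bigcup_i\Delta_i\times\{e_i\}$ are \emph{elementary} simplices, that
is, they contain no lattice points besides their vertices. Here
$e_1,\dots,e_p$ is the standard basis of $\ZZ^p$.\qed
\end{enumerate}
\end{definition}

Positivity will enter through a familiar convexity criterion. Normal cones are
always inner normal cones.

\begin{lemma}\label{lem:convex}
Let $\Sigma$ be a complete fan, with a linear function $l_K$ given for each
maximal cone $K$. Suppose that whenever $K$ and $K'$ share a wall,
$l_{K'}-l_K$ is zero on the wall and non-negative on $K$. Then $\Sigma$
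refines the normal fan of $\conv\{l_K\}$, and $l_K$ is the vertex whose normal
cone contains $K$.
\end{lemma}

\begin{proof}
Join a general $\xi\in K$ to a general point of another maximal cone $K'$ by a
segment. At each wall it crosses, $\xi$ is on the side of the cone being left.
So the value at $\xi$ of the current linear function never decreases, and
$l_{K'}(\xi)\ge l_K(\xi)$.
\end{proof}

If $(B,\P)$ is positive, the lemma applies to $\Sigma_\tau$ with the
$n_\omega^{\sigma_0\sigma}$, and to the normal fan of $\tau$ with the
$m_v^\rho$. In particular $\check\Delta_\omega(\omega)$ is non-negative on the
cone of $\sigma_0$. For $\omega\subseteq\tau\subseteq\sigma_0$, a vertex of
this polytope lies in $\tau^\perp$ exactly when its normal cone contains the
cone of $\tau$, or equivalently the cone of some $\sigma\supseteq\tau$. So we
have a face
\begin{equation}\label{eq:face}
\check\Delta_\omega(\tau)=\check\Delta_\omega(\omega)\cap\tau^\perp.
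\end{equation}

The next lemma is all that we use of simplicity. Its last part is a form of
the classical fact that a simplex is Minkowski indecomposable.

\begin{lemma}\label{lem:simple}
Let $(B,\P)$ be positive and simple, and let $\tau\subseteq\sigma_0$ be any
cell. There are disjoint sets $\Omega_1,\dots,\Omega_p$ of edges of $\tau$
with the following properties.
\begin{enumerate}
\item For $\omega\in\Omega_i$ the polytope $\check\Delta_\omega(\tau)$ is an
elementary simplex $\check\Delta_i$ depending only on $i$. For all other edges
it is $\{0\}$. The non-zero vertices of $\check\Delta_1,\dots,\check\Delta_p$,
taken together, are linearly independent.
\item There are integral tangent vectors $m_i(v)$ to $\tau$, for $v\in\tau$,
such that for each edge $\omega=vw$ the difference $m_i(w)-m_i(v)$ is
$d_\omega$ if $\omega\in\Omega_i$, and is $0$ otherwise.
\item Let real numbers $a_\omega$ be attached to the unoriented edges of
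$\tau$, with $a_\omega=0$ outside $\bigcup\Omega_i$. If
$\sum a_\omega d_\omega=0$ along every closed edge path, then $a$ is constant
on each $\Omega_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\tau$ is a vertex or is maximal, take $p=0$. Otherwise take the sets of
Definition~\ref{def:simple}. By Lemma~\ref{lem:convex}, the translation class
of $\check\Delta_\omega(\tau)$ determines each $n_\omega^{\sigma_0\sigma}$,
and that of $\Delta_\rho(\tau)$ determines each $m_v^\rho$. So the translates
in (b) are equal, and $\kappa_{\omega\rho}$ is a constant $\kappa_i$ on
$\Omega_i\times R_i$. Discard the indices with $\kappa_i=0$. Now (1) follows
from (a) and (c). Likewise the $\Delta_i$ are elementary simplices whose
tangent spaces $T_i$ are independent. For $\omega\in\Omega_i$ the vector
$\kappa_id_\omega$ joins two vertices of $\Delta_i$, so $\kappa_i=1$ and
$d_\omega\in T_i$. Thus (2) holds with $m_i(v)=m_v^\rho$ for $\rho\in R_i$.

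For (3), the independence of the $T_i$ lets us assume that $a$ is supported on
one $\Omega_i$. Write $a_\omega d_\omega=b(w)-b(v)$ for a function $b$ from
the vertices of $\tau$ to $T_i$. The normal fan of $\tau$ refines that of
$\Delta_i$. Hence each fibre of $m_i$ is connected by edges within the fibre,
and these are not in $\Omega_i$ by (2). So $b$ factors through the vertices of
the simplex $\Delta_i$, and $b=L\circ m_i+\mathrm{const}$ for a linear map
$L:T_i\to T_i$. Then $Ld_\omega=a_\omega d_\omega$ for $\omega\in\Omega_i$. By
the refinement again, every edge of $\Delta_i$ is the image of an edge of
$\tau$, so it is an eigenvector of $L$. The three sides of a triangle must
then have the same eigenvalue, so $L$ is a scalar.
\end{proof}

\subsection{Systems of monomials}\label{sec:mon}

\begin{definition}
A \emph{system of monomials} is an extension
$1\to k^\times\to E\to\check\Lambda\to0$ of local systems of abelian groups on
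$B_0$. The image $\bar z\in\check\Lambda$ of $z\in E$ is its \emph{exponent}.
The system is \emph{locally split} if it splits over every $W_\tau\cap B_0$.
\qed
\end{definition}

\begin{lemma}\label{lem:cech}
Locally split systems of monomials are classified by
$H^1(\W,i_*(\Lambda\otimes k^\times))$.
\end{lemma}

\begin{proof}
For $W\subseteq B$ open, two splittings over $W\cap B_0$ differ by a
homomorphism $\check\Lambda\to k^\times$, that is, by a section of
$i_*(\Lambda\otimes k^\times)$ over $W$. So local splittings give a cocycle,
unique up to coboundary. Conversely, a cocycle glues the split extensions.
\end{proof}

Suppose the maps $\psi_\sigma:E_v\to E_w$ for $\sigma\supseteq\omega=vw$ agree
on monomials with exponent in $\omega^\perp$. Then \eqref{eq:n} lifts to
\begin{equation}\label{eq:mu}
\psi_{\sigma'}(z)=\psi_\sigma(z)\cdot
(\mu_\omega^{\sigma\sigma'})^{\langle\bar z,d_\omega\rangle}
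\end{equation}
for a unique monomial $\mu_\omega^{\sigma\sigma'}$. It has exponent
$n_\omega^{\sigma\sigma'}$ and does not depend on the orientation, and
$\mu_\omega^{\sigma\sigma''}=\mu_\omega^{\sigma\sigma'}
\mu_\omega^{\sigma'\sigma''}$.

This applies when $E$ is locally split. In that case the monomials with
exponent in $\tau^\perp$ form a constant subsystem $F_\tau$ on
$W_\tau\cap B_0$, and $F_\tau\subseteq F_\eta$ for $\eta\subseteq\tau$. If
$s_\tau:\check\Lambda\to E$ is a splitting over $W_\tau\cap B_0$, then applying
it to \eqref{eq:n} gives
\begin{equation}\label{eq:split}
\mu_\omega^{\sigma\sigma'}=s_\tau(n_\omega^{\sigma\sigma'})
\qquad\text{for }\omega\subseteq\tau\subseteq\sigma,\sigma'.
\end{equation}

\section{From monomials to algebraic spaces}

\subsection{The local model}\label{sec:model}

For a lattice polytope $\tau$, let $P_\tau$ be the monoid of non-negative
integral affine functions on $\tau$. Write $\mathbf 1\in P_\tau$ for the
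constant function, and put
\[
V_\tau=\Spec k[P_\tau]/(z^{\mathbf 1}).
\]
This is the reduced toric boundary of the Gorenstein toric variety
$\Spec k[P_\tau]$. Being a Cartier divisor there, it is Gorenstein. Its ring
has a basis of the $z^q$ with $\min q=0$. We index these by the slope
$\lambda=dq$ and write them $z^\lambda$. Each face $\eta$ gives a closed toric
subvariety $V_{\eta,\tau}$, whose ring has a basis of the $z^\lambda$ such
that $\lambda$ attains its minimum on all of $\eta$. The $V_{v,\tau}$ are the
components, and the point $V_{\tau,\tau}$ is the \emph{origin}.

Functions on the components glue as soon as they agree in codimension one.
That is, the sequence
\begin{equation}\label{eq:glue}
0\lra\O_{V_\tau}\lra\bigoplus_v\O_{V_{v,\tau}}\lra
\bigoplus_\omega\O_{V_{\omega,\tau}},
\end{equation}
whose last map takes differences, is exact. Indeed, in degree $\lambda$ this
says that the edge graph of the face where $\lambda$ is minimal is connected.
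The normalization $\coprod_vV_{v,\tau}\to V_\tau$ is unramified, and
\eqref{eq:glue} shows that its conductor is the reduced toric boundary.

\subsection{Gluing}

The following definition collects the parts of
\cite[Definition~4.3 and \S4.1]{GS} that do not involve the log structure.

\begin{definition}\label{def:space}
A \emph{space of type $(B,\P)$} is a proper reduced algebraic space $X$ over
$k$ with the following properties and labels.
\begin{enumerate}
\item $X$ is Gorenstein. Its normalization $\nu:\tilde X\to X$ is a disjoint
union of toric varieties, and the conductor $C$ is their reduced toric
boundary. The map $C\to\nu(C)$ is unramified and generically two-to-one, and
the conductor square is cartesian and cocartesian.
\item The \emph{strata} of $X$, that is, the images of the orbit closures of
$\tilde X$, are labelled by the cells. Each orbit closure over the stratum
$\tau$ is its normalization $X_\tau$. The orbit closures in $X_\eta$ over the
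stratum $\tau$ are labelled by the arrows $\eta\to\tau$, compatibly with
composition.
\item The fan of $X_v$ is $\Sigma_v$, compatibly with the labels.\qed
\end{enumerate}
\end{definition}

Let $O_\tau\subseteq X_\tau$ be the open orbit, and let $x_\sigma$ be the
point $X_\sigma$. A \emph{monomial} on $X_\tau$ is a unit on $O_\tau$, and it
has an exponent in $\tau^\perp$. We write $F_\tau$ for the group of these
monomials too. For $\eta\subseteq\tau$, restriction identifies the monomials
on $X_\eta$ with exponent in $\tau^\perp$ with $F_\tau$, so again
$F_\tau\subseteq F_\eta$.

\begin{proposition}\label{prop:space}
For every locally split $E$ there is a space $X$ of type $(B,\P)$ whose groups
$F_\tau$, with their inclusions, are those of $E$. Any splitting $s$ of
$E_\sigma$ gives an \'etale map $V_\sigma\to X$. For each
$\tau\subseteq\sigma$ it identifies $V_{\tau,\sigma}$ with the affine chart of
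$X_\tau$ at $x_\sigma$, and $z^\lambda$ with $s(\lambda)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the charts.} Let $O_\tau$ be the variety of homomorphisms
$F_\tau\to\Gm$ that are the identity on $k^\times$. It is a torsor under the
torus with character lattice $\tau^\perp$, so $\Sigma_\tau$ defines a
compactification $X_\tau$. For $\eta\subseteq\tau$, the inclusion
$F_\tau\subseteq F_\eta$ identifies $X_\tau$ with an orbit closure in
$X_\eta$, compatibly with composition. Let $X_{\eta,\tau}\subseteq X_\eta$ be
the affine chart with closed orbit $O_\tau$, and put
\[
Y_\tau=\Spec\ker\Big(\bigoplus_{v\in\tau}\O(X_{v,\tau})\lra
\bigoplus_{\omega\subseteq\tau}\O(X_{\omega,\tau})\Big).
\]
Restriction of functions makes $\tau\mapsto Y_\tau$ a functor. By
\eqref{eq:glue}, a splitting of $E_\sigma$ identifies $Y_\sigma$ with
$V_\sigma$. If $\lambda$ is minimal exactly on $\tau\subseteq\sigma$, then
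localizing \eqref{eq:glue} at $z^\lambda$ identifies $Y_\tau$ with the open
set $z^\lambda\ne0$ of $Y_\sigma$. Thus all maps $Y_\eta\to Y_\tau$ are open
embeddings, and as a set $Y_\tau=\coprod_{\eta\subseteq\tau}O_\eta$.

\emph{Step 2: the quotient.} Put $Y=\coprod_\sigma Y_\sigma$. Each pair of
arrows $\tau\to\sigma$, $\tau\to\sigma'$ embeds $Y_\tau$ in $Y\times Y$; call
the image a \emph{piece}. A point $(y,y')$ of this piece lies in $O_\eta$ for
some $\eta\subseteq\tau$. The orbits of $y$ and $y'$ determine the composite
arrows $\eta\to\sigma$ and $\eta\to\sigma'$. The corresponding piece $Y_\eta$
is therefore an open neighbourhood of $(y,y')$ in every piece containing that
point.

It follows that the pieces glue along open subschemes to a scheme
$\mathfrak R$, with a monomorphism $\mathfrak R\to Y\times Y$ whose two
projections are local isomorphisms. This relation is clearly reflexive and
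symmetric. It is transitive because near any triple $(y,y',y'')$ the scheme
$\mathfrak R\times_Y\mathfrak R$ is a single $Y_\eta$, mapped by three arrows.
The quotient $X=Y/\mathfrak R$ by this \'etale equivalence relation is an
algebraic space of finite type, with \'etale cover $Y$ \cite[II.1]{Kn}.

\emph{Step 3: the properties.} The normalization of $Y$ is
$\coprod_{v\in\sigma}X_{v,\sigma}$, and on it $\mathfrak R$ induces the usual
gluing of the affine charts of each $X_v$. So $\tilde X=\coprod_vX_v$. As
$\tilde X$ is proper and $\nu$ is finite and surjective, $X$ is separated and
proper. The conductor square of a finite normalization is always cartesian and
cocartesian. Reducedness and the rest of Definition~\ref{def:space}(1) are
\'etale local, and hold by \S\ref{sec:model}. By Step~2, the points of $X$
form the disjoint union of the $O_\tau$. So $X_\tau\to X$ is finite,
unramified and injective on $O_\tau$, and hence is the normalization of its
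image. This gives (2), and (3) holds by construction.
\end{proof}

\section{Logarithmic structures}

\subsection{Toric log Calabi-Yau spaces}

For a log structure $\M$ over the standard log point $\Spec k^\dagger$, let
$t\in\Gamma(\M)$ be the image of $1\in\NN$, and let $\bar t$ be its class in
$\overline\M=\M/\O^\times$. We can now spell out the rest of
\cite[Definition~4.3 and \S4.1]{GS}.

\begin{definition}\label{def:logCY}
A \emph{toric log Calabi-Yau space with dual intersection complex $(B,\P)$} is
a space $X$ of type $(B,\P)$ with a fine log structure $\M$ on $X\setminus Z$
that is log smooth over $\Spec k^\dagger$. Here $Z\subseteq\Sing X$ is closed
and contains no stratum, so it has codimension at least two. We require:
\begin{enumerate}
\item Each stalk $\overline\M_y$ is a toric monoid, and $z^{\bar t}$ has order
one along every toric divisor of $\Spec k[\overline\M_y]$.
\item At the generic point of the stratum $\tau$, the pair
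$(\overline\M,\bar t)$ is $(P_\tau,\mathbf 1)$. The generization map belonging
to $\eta\subseteq\tau$ is the restriction $P_\tau\to P_\eta$.
\end{enumerate}
An \emph{isomorphism preserving $B$} is an isomorphism of spaces that respects
the labels and lifts to an isomorphism over $\Spec k^\dagger$ outside some
such set $Z$.
\qed
\end{definition}

In \cite{GS} the log structure is also defined over $Z$, but isomorphisms
ignore that part, and one can always extend across $Z$ by direct image.

Let $V_\tau^\dagger$ be $V_\tau$ with the log structure given by the chart
$P_\tau$, where $t$ is the image of $\mathbf 1$. It is log smooth over
$\Spec k^\dagger$ by \cite[3.5]{Ka}. We use two more facts from \cite{Ka}. A
strict morphism of fine log schemes is log smooth if and only if it is smooth
\cite[3.8]{Ka}. A morphism $\phi:U\to V$ between fine log schemes that are log
smooth over a common base is log smooth if the map
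$\phi^*\Omega^1_V\to\Omega^1_U$ on relative log differentials is locally split
injective \cite[3.12]{Ka}.

\begin{definition}
Let $U$ be \'etale over a space of type $(B,\P)$, and let $y$ be a geometric
point of $U$ over $O_\tau$. For $\eta\subseteq\tau$, the \emph{branch} $\eta$
at $y$ is the germ of $X_\eta$ at $y$. A log structure on $U$ over
$\Spec k^\dagger$ is \emph{standard} if near every such $y$ it is the
pull-back of $V_\tau^\dagger$ under a smooth map for which the preimage of
each $V_{\eta,\tau}$ is the branch $\eta$.
\qed
\end{definition}

\begin{lemma}\label{lem:standard}
The log structure in Definition~\ref{def:logCY} is standard on $X\setminus Z$.
\end{lemma}

\begin{proof}
By condition (1), $(\overline\M_y,\bar t)=(P_\Xi,\mathbf 1)$ for some lattice
polytope $\Xi$. Since $\mathbf 1$ is primitive, $\M_y^\gp\to P_\Xi^\gp$ has a
splitting that takes $\mathbf 1$ to $t$. This is a chart near $y$
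\cite[2.10]{Ka}, so it defines a strict morphism $\phi$ to $V_\Xi^\dagger$.
The relative log differentials of $V_\Xi^\dagger$ are
$\O\otimes(P_\Xi^\gp/\ZZ\mathbf 1)$. In the fibre at $y$, their pull-back map
has a left inverse: the residue map, which sends $\operatorname{dlog}h$ to the
class of $h$. So $\phi$ is log smooth near $y$, and hence smooth.

On both sides, the germs of strata are obtained by normalizing and then
intersecting branches of the conductor. This commutes with smooth base change,
so the branches at $y$ are the preimages of the $V_{\eta,\Xi}$. In particular
the stratum through $y$ is the fibre over the origin, along which
$\overline\M$ is constant. By condition (2), $\Xi=\tau$ and the labels agree.
\end{proof}

On the smooth locus $X^\circ=\coprod_vO_v$, a standard log structure is just
$\O^\times\cdot t^\NN$. Let $h\in\M_y^\gp$ have class $q\in P_\tau^\gp$. On
the part of the branch $v$ that lies in $X^\circ$, we have
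\begin{equation}\label{eq:lead}
h=h_v\,t^{q(v)},\qquad
\ord_{X_\omega}h_v=\langle dq,d_\omega\rangle
\quad\text{for }\omega=vw\subseteq\tau,
\end{equation}
with $h_v$ invertible there. Indeed, this holds for units and for the elements
of the chart.

\subsection{Edge functions}

Let $\M$ be standard, let $\omega=vw$ have lattice length $\ell$, and work at
a geometric point over the generic point of $X_\omega$. Choose monomials
$u\in F_v$ and $u'\in F_w$ of order one along $X_\omega$, and extend each by
zero to the other branch. These functions lift to elements $\tilde u,\tilde
u'$ of $\M$: take the two elements of the chart $P_\omega$ with slope $\pm1$
and minimum zero, and adjust them by units. Then
\[
\tilde u\,\tilde u'=f\,t^\ell
\]
for a unit $f$. Each lift is unique up to a unit that equals $1$ on one
branch. So the \emph{edge function} $f_\omega(u,u')=f|_{X_\omega}$ is well
defined, and
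\begin{equation}\label{eq:scale}
f_\omega(cu,c'u')=cc'f_\omega(u,u')\qquad\text{for }c,c'\in F_\omega.
\end{equation}
If $h\in\M^\gp$ has class $q$, and $a=\langle dq,d_\omega\rangle$, then
\begin{equation}\label{eq:cross}
(h_w\,u'^{\,a})|_{X_\omega}=f_\omega(u,u')^a\cdot(h_v\,u^{-a})|_{X_\omega}.
\end{equation}
This is clear for units, for $t$ and for $\tilde u$, and these generate
$\M^\gp$.

\begin{definition}\label{def:positive}
The edge functions of a toric log Calabi-Yau space are rational functions on
the $X_\omega$. The space is \emph{positive} if they are regular on the
$O_\omega$.
\qed
\end{definition}

This is \cite[Definition~4.17]{GS}. The edge functions are the local
expressions of the sections considered there, as in the proof of
\cite[Proposition~4.20]{GS}. Those sections never have a pole along a toric
divisor, because $Z$ contains no stratum.

\begin{proposition}\label{prop:unique}
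Two standard log structures $\M,\M'$ on $U$ with the same edge functions are
isomorphic over $\Spec k^\dagger$, by a unique isomorphism.
\end{proposition}

\begin{proof}
Let $j:U^\circ\to U$ be the inclusion of the smooth locus. If $h\in\M_y^\gp$
restricts to $1$ on $U^\circ$, then its class vanishes at all vertices by
\eqref{eq:lead}. So $h$ is a unit, and $h=1$ because $U$ is reduced. Thus $\M$
and $\M'$ are subsheaves of $j_*(\O^\times\cdot t^\NN)$, and their maps to
$\O_U$ are determined on $U^\circ$. Any isomorphism over $\Spec k^\dagger$ is
the identity on $U^\circ$, so it remains to show that the two subsheaves are
equal.

Given $h\in\M_y$, choose $h'\in\M'_y$ with the same class in $P_\tau$. By
\eqref{eq:lead} and normality, $h_v/h'_v$ is a unit on the branch $v$. By
\eqref{eq:cross}, these units agree on each branch $\omega$. By
\eqref{eq:glue}, they glue to a unit $e$ on $U$ at $y$. Hence
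$h=eh'\in\M'_y$, and the reverse inclusion follows by symmetry.
\end{proof}

\begin{proposition}\label{prop:iso}
Let $X$ and $X'$ be toric log Calabi-Yau spaces with dual intersection complex
$(B,\P)$. Suppose given isomorphisms $X_v\to X'_v$ that respect the labels,
agree on every $X_\omega$, and preserve the edge functions. Then they come
from an isomorphism $X\to X'$ preserving $B$.
\end{proposition}

\begin{proof}
We have $\O_X=\ker(\bigoplus_v\O_{X_v}\to\bigoplus_\omega\O_{X_\omega})$,
direct images being understood. This holds outside $Z$ by
Lemma~\ref{lem:standard} and \eqref{eq:glue}. It then holds everywhere, since
$X$ is Gorenstein and so functions extend across $Z$.

Identify $\tilde X$ with $\tilde X'$, and let $\Gamma\subseteq X\times X'$ be
its scheme-theoretic image. The projection $\Gamma\to X$ is proper with finite
fibres, hence finite, and
$\O_X\subseteq\O_\Gamma\subseteq\bigoplus_v\O_{X_v}$. For each edge, the two
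maps $X_\omega\to\tilde X\to\Gamma$ coincide. So $\O_\Gamma$ lies in the
kernel above, and $\Gamma\cong X$. In the same way $\Gamma\cong X'$. Finally,
Proposition~\ref{prop:unique} identifies the log structures outside
$Z\cup Z'$.
\end{proof}

\section{Simplicity and moduli}

\subsection{The monomials of a log Calabi-Yau space}

Let $X$ be a toric log Calabi-Yau space with dual intersection complex
$(B,\P)$.

\begin{construction}\label{con:E}
Let $\maxid$ be the maximal ideal at the point $x_\sigma$, which is not in
$Z$, and put
\[
E_v=F_v,\qquad
E_\sigma=\M^\gp_{x_\sigma}\big/\,t^\ZZ\cdot(1+\maxid).
\]
These are extensions by $k^\times$ of $\check\Lambda_v$ and of
$P_\sigma^\gp/\ZZ\mathbf 1=\check\Lambda_\sigma$. Let $v\in\sigma$, and let
$h\in\M^\gp_{x_\sigma}$ have class $q$. By \eqref{eq:lead}, on the branch $v$
the function $h_v$ has the same divisor as any monomial with exponent $dq$. So
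there is a unique $z\in F_v$ such that $h_v/z$ is a unit with value $1$ at
$x_\sigma$. The map $h\mapsto z$ is a morphism of extensions $E_\sigma\to
E_v$, hence an isomorphism. By \S\ref{sec:pd}, these data define a system of
monomials $E(X)$. An isomorphism $X\cong X'$ preserving $B$ induces
$E(X)\cong E(X')$.
\qed
\end{construction}

\begin{lemma}\label{lem:f}
Let $\omega=vw\subseteq\sigma$. In $E(X)$ the map $\psi_\sigma$ is the
identity on $F_\omega$, so \eqref{eq:mu} applies. The function
\[
f_{\omega,\sigma}=f_\omega\big(u,\psi_\sigma(u)^{-1}\big)
\]
is independent of $u$ and of the orientation, and is regular with value $1$ at
$x_\sigma$. Moreover
\begin{equation}\label{eq:change}
f_{\omega,\sigma}=\mu_\omega^{\sigma\sigma'}f_{\omega,\sigma'},
\end{equation}
and along any closed edge path in a face $\tau\subseteq\sigma$,
\begin{equation}\label{eq:loop}
\prod_\omega\big(f_{\omega,\sigma}|_{X_\tau}\big)^{\langle\lambda,
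d_\omega\rangle}=1\qquad\text{for all }\lambda\in\check\Lambda_\sigma.
\end{equation}
\end{lemma}

\begin{proof}
Let $h\in\M_{x_\sigma}^\gp$ have class $z\in E_\sigma$, with exponent
$\lambda$. On each branch $v$ we have the unit $g_v=h_v/z$, with value $1$ at
$x_\sigma$. If $z$ corresponds to $u\in E_v$, then \eqref{eq:cross} reads
\[
f_\omega\big(u,\psi_\sigma(u)^{-1}\big)=(g_w/g_v)|_{X_\omega},
\]
which has value $1$ at $x_\sigma$. Replacing $u$ by $cu$ with $c\in F_\omega$
multiplies the left side by the monomial $c/\psi_\sigma(c)$. This monomial
thus has value $1$ at a torus fixed point, so it is $1$. This proves the first
assertions, the definition of $f_\omega$ being symmetric in $v$ and $w$.

Formula \eqref{eq:change} follows from \eqref{eq:mu} and \eqref{eq:scale}.
Finally, we have shown that
$(g_w/g_v)|_{X_\omega}=f_{\omega,\sigma}^{\langle\lambda,d_\omega\rangle}$
whenever $\langle\lambda,d_\omega\rangle=1$. Such $h$ generate
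$\M_{x_\sigma}^\gp$, so the identity holds for all $h$, and the product in
\eqref{eq:loop} telescopes.
\end{proof}

\begin{theorem}\label{thm:split}
Let $(B,\P)$ be positive and simple, and let $X$ be positive. Then
\begin{equation}\label{eq:formula}
f_{\omega,\sigma}=\sum_{\mu\in\{\mu_\omega^{\sigma\sigma'}\,\mid\,
\sigma'\supseteq\omega\}}\mu,
\end{equation}
each distinct monomial being counted once, and $E(X)$ is locally split.
\end{theorem}

\begin{proof}
We use $\sigma$ as the base cell throughout.

\emph{Step 1: the formula.} By positivity of $X$, the function
$f_{\omega,\sigma}$ is a Laurent polynomial. By \eqref{eq:change}, its
quotient by $\mu_\omega^{\sigma\sigma'}$ is regular with value $1$ at
$x_{\sigma'}$. So $\mu_\omega^{\sigma\sigma'}$ is a term of
$f_{\omega,\sigma}$, sitting at the vertex of the Newton polytope whose normal
cone contains the cone of $\sigma'$. Since $\Sigma_\omega$ is complete, the
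Newton polytope is $\check\Delta_\omega(\omega)$. By
Lemma~\ref{lem:simple}(1) its only lattice points are its vertices. This
proves \eqref{eq:formula}, and shows that distinct terms of the sum have
distinct exponents.

\emph{Step 2: restriction to a stratum.} Fix $\tau\subseteq\sigma$, with the
sets $\Omega_i$ of Lemma~\ref{lem:simple}. For $\omega\subseteq\tau$,
\eqref{eq:face} shows that the terms of $f_{\omega,\sigma}|_{X_\tau}$ are the
$\mu_\omega^{\sigma\sigma'}$ with $\sigma'\supseteq\tau$. So this function is
$1$ unless $\omega\in\bigcup\Omega_i$. Let $a_\omega$ be its order along a
given prime divisor of $X_\tau$. By \eqref{eq:loop} and
Lemma~\ref{lem:simple}(3), $a$ is constant on each $\Omega_i$. The functions
$f_{\omega,\sigma}|_{X_\tau}$ with $\omega\in\Omega_i$ thus have the same
divisor on the complete normal variety $X_\tau$, and the same value at
$x_\sigma$. They are therefore a single function $f_i$.

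\emph{Step 3: the splitting.} By Lemma~\ref{lem:f}, the inclusion
$F_\tau\subseteq E_v\cong E_\sigma$ does not depend on $v\in\tau$. The
non-constant terms of $f_1,\dots,f_p$ have linearly independent exponents, by
Lemma~\ref{lem:simple}(1). So they generate a subgroup of $E_\sigma$ that
meets $k^\times$ trivially. Since $k^\times$ is divisible, there is a
homomorphism $\chi:E_\sigma\to k^\times$ that is trivial on this subgroup and
is the identity on $k^\times$.

Transport $\chi$ to $\chi_v:E_v\to k^\times$ for each $v\in\tau$. For
$\omega=vw\subseteq\tau\subseteq\sigma'$ we have
$\chi(\mu_\omega^{\sigma\sigma'})=1$ by Step~2, so \eqref{eq:mu} gives
\[
\chi_w\circ\psi_{\sigma'}=\chi_w\circ\psi_\sigma=\chi_v.
\]
As the edge graph of $\tau$ is connected, all the $\chi_v$ induce the same
homomorphism on $E_{\sigma'}$. By \S\ref{sec:pd} they define a retraction
$E(X)\to k^\times$ over $W_\tau\cap B_0$, which splits the extension there.
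\end{proof}

\subsection{Constructing the log structure}

\begin{theorem}\label{thm:exist}
Let $(B,\P)$ be positive and simple. Every locally split system of monomials
$E$ is isomorphic to $E(X)$ for some positive toric log Calabi-Yau space $X$
with dual intersection complex $(B,\P)$.
\end{theorem}

\begin{proof}
Let $X$ be the space of Proposition~\ref{prop:space}. We will give each chart
$V_\sigma$ a twist of its toric log structure.

\emph{Step 1: the edge functions.} Define $f_{\omega,\sigma}$ by
\eqref{eq:formula}. By \eqref{eq:split} with $\tau=\omega$, it has one term
for each vertex of $\check\Delta_\omega(\omega)$, formed with base cell
$\sigma$. By Lemma~\ref{lem:convex} it is regular on $X_{\omega,\sigma}$, with
value $1$ at $x_\sigma$. Multiplicativity of the $\mu_\omega^{\sigma\sigma'}$
gives \eqref{eq:change}. So the Laurent polynomial
\begin{equation}\label{eq:target}
u'\,\psi_\sigma(u)\,f_{\omega,\sigma}
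\end{equation}
on $X_\omega$ does not depend on $\sigma$. It will be the edge function
$f_\omega(u,u')$.

Now let $\tau\subseteq\sigma$, with the data of Lemma~\ref{lem:simple}. By
\eqref{eq:face} and \eqref{eq:split}, for $\omega\in\Omega_i$ the restriction
$f_{\omega,\sigma}|_{X_\tau}$ equals
\[
f_{\tau,i}=\sum_{n\text{ a vertex of }\check\Delta_i}s_\tau(n),
\]
and for all other edges of $\tau$ it equals $1$.

\emph{Step 2: the twist.} Fix $\sigma$ and a chart $V_\sigma\to X$. Let $A$ be
the Zariski local ring of $V_\sigma$ at the origin, with maximal ideal
$\maxid$. For a face $\tau$, define $r_\tau(z^\lambda)=z^\lambda$ if $\lambda$
is minimal on all of $\tau$, and $r_\tau(z^\lambda)=0$ otherwise. This is
restriction to $V_{\tau,\sigma}$, whose ring is also a subring of the ring of
$V_\sigma$. So $r_\tau$ is a ring endomorphism, and it acts on $A$ and on
$G=\Lambda_\sigma\otimes(1+\maxid)$. We have $r_\tau r_\eta=r_{\tau\vee\eta}$,
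where $\tau\vee\eta$ is the smallest face containing $\tau$ and $\eta$.
Writing $G$ additively, put
\[
c_\omega=d_\omega\otimes f_{\omega,\sigma},\qquad
b_{\tau,v}=\sum_im_i(v)\otimes f_{\tau,i}.
\]
By Step~1 and Lemma~\ref{lem:simple}(2), we have $r_\tau c_\omega=
b_{\tau,w}-b_{\tau,v}$ for every $\omega=vw\subseteq\tau$.
Lemma~\ref{lem:mobius} now provides elements $g_v\in G$, that is, homomorphisms
$g_v:\check\Lambda_\sigma\to1+\maxid$, with
\begin{equation}\label{eq:g}
g_w(\lambda)/g_v(\lambda)=f_{\omega,\sigma}^{\langle\lambda,d_\omega\rangle}
\qquad\text{on }V_{\omega,\sigma}.
\end{equation}

\emph{Step 3: the local log structure.} View the $g_v$ as maps from a
neighbourhood $U_\sigma$ of the origin to the torus
$\Lambda_\sigma\otimes\Gm$, which acts on $V_\sigma$. On the component $v$ put
\[
\phi(y)=g_v(y)\cdot y.
\]
On $V_{\omega,\sigma}$ the ratio $g_w/g_v$ takes values in the subgroup
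$d_\omega\otimes\Gm$, which acts trivially there. By \eqref{eq:glue} we obtain
a morphism $\phi:U_\sigma\to V_\sigma$, and it maps each orbit to itself.

Each $g_v$ has value $1$ at the origin, so there $\phi$ is the identity on the
tangent space of each component. These spaces span the tangent space of
$V_\sigma$, as one sees in the monomial basis. So $\phi^*$ is surjective on
every $A/\maxid^j$, hence bijective, and $\phi$ is \'etale at the origin.
Shrink $U_\sigma$ so that $\phi$ is \'etale, and let $\M_\sigma$ be the
pull-back of the log structure of $V_\sigma^\dagger$.

Near the orbit of a face $\tau$, the log scheme $V_\sigma^\dagger$ is the
product of $V_\tau^\dagger$ with a torus. So $\M_\sigma$ is standard. The
element $h$ of its chart with slope $\lambda$ has
\begin{equation}\label{eq:chart}
h_v=g_v(\lambda)\,z^\lambda.
\end{equation}
Take $\langle\lambda,d_\omega\rangle=1$, $u=z^\lambda$ and $u'=z^{-\lambda}$.
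Then \eqref{eq:cross} and \eqref{eq:g} give $f_\omega(u,u')=
f_{\omega,\sigma}$. By \eqref{eq:scale}, all edge functions of $\M_\sigma$ are
given by \eqref{eq:target}.

\emph{Step 4: descent.} Let $Z$ be the complement in $X$ of $X^\circ$ and the
images of the $U_\sigma$. It is closed and lies in $\Sing X$. It contains no
$x_\sigma$, and therefore no stratum. Since \eqref{eq:target} is independent
of $\sigma$, Proposition~\ref{prop:unique} shows that the $\M_\sigma$, and
$\O^\times\cdot t^\NN$ on $X^\circ$, are uniquely isomorphic on all fibre
products over $X$. So they descend to a standard log structure on
$X\setminus Z$. Being standard, it satisfies Definition~\ref{def:logCY}, and
it is positive by \eqref{eq:target}.

Finally, by \eqref{eq:chart}, Construction~\ref{con:E} matches the monomials
$z^\lambda$ on the different branches at $x_\sigma$. By
Proposition~\ref{prop:space}, so does transport through $\sigma$ in $E$. Hence
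$E(X)\cong E$.
\end{proof}

\subsection{The classification}

\begin{theorem}[{\cite[Theorem~5.4]{GS}}]\label{thm:main}
Let $(B,\P)$ be positive and simple. Then $X\mapsto E(X)$ is a bijection from
the set of positive toric log Calabi-Yau spaces with dual intersection complex
$(B,\P)$, up to isomorphism preserving $B$, onto
$H^1(\W,i_*(\Lambda\otimes k^\times))$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:split} and Lemma~\ref{lem:cech} the map is defined, and by
Theorem~\ref{thm:exist} it is surjective.

An isomorphism $E(X)\cong E(X')$ matches the monomials on $X_v$ and $X'_v$,
preserving constants and exponents. So it gives isomorphisms $X_v\to X'_v$
that respect the labels. They agree on each $X_\omega$, because by
Lemma~\ref{lem:f} the two copies of $F_\omega$ are identified by parallel
transport. They preserve the edge functions, by \eqref{eq:formula} and
\eqref{eq:scale}. Proposition~\ref{prop:iso} gives an isomorphism $X\cong X'$
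preserving $B$, so the map is injective.
\end{proof}

\begin{remark}
(1) The pair $(W_\tau,W_\tau\setminus B_0)$ is conical about the barycenter of
$\tau$. So a system of monomials that splits near the barycenter splits over
all of $W_\tau\cap B_0$. The group in the theorem is therefore also the sheaf
cohomology group $H^1(B,i_*(\Lambda\otimes k^\times))$, which is the form
needed for the mirror statement in \cite[\S5.3]{GS}.

(2) Up to a sign convention, our bijection is the one in \cite{GS}. The
normalization imposed there says that the monomials $z^\lambda$ of the chart
$V_\sigma$ split $E_\sigma$. That chart is attached to $X_v$ by the lifted
gluing datum of the arrow $v\to\sigma$, so these gluing data are transition
maps for $E(X)$.
\qed
\end{remark}

\appendix
\section{Cochains on a polytope}

\begin{lemma}\label{lem:mobius}
Let $\sigma$ be a polytope. Let $G$ be an abelian group with an endomorphism
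$r_\tau$ for each non-empty face $\tau$, such that
$r_\tau r_\eta=r_{\tau\vee\eta}$. Suppose $c_\omega,b_{\tau,v}\in G$ satisfy
\[
r_\tau c_\omega=b_{\tau,w}-b_{\tau,v}\qquad\text{whenever }
\omega=vw\subseteq\tau.
\]
Then there are $g_v\in G$ with $r_\omega(g_w-g_v)=r_\omega c_\omega$ for every
edge $\omega=vw$.
\end{lemma}

\begin{proof}
Following \cite{So}, define endomorphisms $\pi_\tau$ by descending recursion
from $r_\tau=\sum_{\zeta\supseteq\tau}\pi_\zeta$. They commute with all
$r_\eta$. We claim that $r_\eta\pi_\tau$ is $\pi_\tau$ if
$\eta\subseteq\tau$, and is $0$ otherwise. If this is known for all
$\zeta\supsetneq\tau$ in place of $\tau$, then
\[
r_\eta\pi_\tau=r_{\eta\vee\tau}-\sum_{\zeta\supsetneq\tau}r_\eta\pi_\zeta
=\sum_{\zeta\supseteq\tau,\ \zeta\supseteq\eta}\pi_\zeta
-\sum_{\zeta\supsetneq\tau,\ \zeta\supseteq\eta}\pi_\zeta,
\]
which is the claim. Now put $g_v=\sum_{\tau\ni v}\pi_\tau b_{\tau,v}$. Then
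\[
r_\omega(g_w-g_v)=\sum_{\tau\supseteq\omega}\pi_\tau(b_{\tau,w}-b_{\tau,v})
=\sum_{\tau\supseteq\omega}\pi_\tau r_\tau c_\omega
=\sum_{\tau\supseteq\omega}\pi_\tau c_\omega=r_\omega c_\omega.\qedhere
\]
\end{proof}

\section*{Index of notations}

{\small
\begin{tabbing}
$\psi_\sigma$, $d_\omega$\hspace{2.6cm}\=transport through $\sigma$;
primitive vector along $\omega$ (\S1.1)\\
$n_\omega^{\sigma\sigma'}$, $\mu_\omega^{\sigma\sigma'}$\>monodromy of
$\check\Lambda$ and of $E$ around $\omega$ (\S\S1.2, 1.3)\\
$\Omega_i$, $\check\Delta_i$, $m_i$\>data attached to a cell in the simple
case (Lemma~\ref{lem:simple})\\
$P_\tau$, $V_\tau$, $V_{\eta,\tau}$\>monoid, local model and its strata
(\S2.1)\\
$X_\tau$, $O_\tau$, $F_\tau$\>normalized stratum, its open orbit, its
monomials (\S2.2)\\
$h_v$\>coefficient of $h\in\M^\gp$ on the branch $v$ (\S3.1)\\
$f_\omega(u,u')$, $f_{\omega,\sigma}$\>edge function; its normalization at
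$x_\sigma$ (\S\S3.2, 4.1)
\end{tabbing}}

\end{document}
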